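\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amsthm,amssymb,enumitem,hyperref}
\allowdisplaybreaks

\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Result}[Theorem]{Result}
\theoremstyle{definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Example}[Theorem]{Example}

\title{On the Chromatic Number of Kneser Graphs on Flags\\ over arbitrary finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Kneser graph $q\Gamma_{2d+1,\{d,d+1\}}$ has chromatic number $\frac{q^{d+2}-1}{q-1}-q$ whenever $q^{d-2}\ge 2^{90}$. This includes every finite field once $d\ge92$, whereas the formula was previously known only for $q$ at least doubly exponential in $d$. We prove the same formula for every type of flags that contains $d$ and $d+1$, in particular for chambers, and we describe the optimal colorings. The proof rests on a stability theorem for independent sets of chambers, which also yields the independence number of all these graphs.
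\end{abstract}

\section{Introduction}
We first fix the terminology. After that we review what is known, state our theorems and outline their proofs.

\subsection{Notation}
Let $V$ be a vector space of rank $n$ over $GF(q)$. Its subspaces of rank $1$, $2$ and $n-1$ are called \emph{points}, \emph{lines} and \emph{hyperplanes}. We write $[k]:=\frac{q^k-1}{q-1}$ for the number of points in a subspace of rank $k$.

A \emph{flag} is a chain of non-zero proper subspaces, and its \emph{type} is the set of their ranks. Flags of type $\{1,\dots,n-1\}$ are \emph{chambers}. The \emph{Kneser graph} $q\Gamma_{n,J}$ has the flags of type $J$ as vertices. Two flags are adjacent when they are in \emph{general position}, meaning that each member of the first and each member of the second either meet trivially or span $V$. We write $\chi$ for the chromatic number.

Suppose that $n=2d+1$ and $d,d+1\in J$. The \emph{point-pencil} of a point $P$ consists of the flags whose member of rank $d$ contains $P$. The \emph{dual point-pencil} of a hyperplane $H$ consists of the flags whose member of rank $d+1$ lies in $H$.

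\subsection{Results and Strategy of Proof}
D'haeseleer, Metsch and Werner proved that $\chi(q\Gamma_{2d+1,\{d,d+1\}})=[d+2]-q$ for $d=2$ and $q>160\cdot36^5$ in \cite{DMW1}. In \cite{DMW2} they obtained this formula for $d\ge3$, assuming a conjecture on large independent sets and lower bounds on $q$ that include
\begin{align*}
q>3\cdot112^{2^{d+1}-1}\cdot2^{-d-1}.
\end{align*}
The conjecture was known for $d=3$ from \cite{MW}. Heering \cite{Heering26} recently proved it for all $d$, so the formula holds when $q$ is large in terms of $d$. The displayed bound remains in force there; it exceeds $2^{99}$ for $d=3$ and grows doubly exponentially. We replace it by a bound that decreases with $d$, and we allow more general types.

\begin{Theorem}\label{main1}
Let $d\ge3$, $q^{d-2}\ge2^{90}$ and $\{d,d+1\}\subseteq J\subseteq\{1,\dots,2d\}$. Then
\begin{align*}
\chi(q\Gamma_{2d+1,J})=\frac{q^{d+2}-1}{q-1}-q.
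\end{align*}
Let $\F$ be a cover of the vertex set by this number of maximal independent sets. Then, possibly after applying a duality, there are distinct points $P_C$, $C\in\F$, in a common subspace of rank $d+2$ such that the following hold.
\begin{enumerate}[label=(\alph*)]
\item All but a proportion of at most $2^{-15}$ of the flags of $C$ lie in the point-pencil of $P_C$.
\item If $J=\{d,d+1\}$ or $q\ge4d+2$, then $C$ contains the point-pencil of $P_C$.
\end{enumerate}
\end{Theorem}

Together with the result of \cite{DMW1} for $d=2$, this has the following consequence.

\begin{Theorem}\label{main2}
For $d\ge92$ the equality $\chi(q\Gamma_{2d+1,\{d,d+1\}})=[d+2]-q$ holds for every prime power $q$. It holds for all but finitely many pairs $(d,q)$ with $d\ge2$.
\end{Theorem}

We do not decide the remaining pairs, and we have not optimized the constant $2^{90}$. For $d=1$ the formula is false in general, see \cite{HMTW}.

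Our method also applies to the Erd\H{o}s--Ko--Rado problem for chambers. In even rank this problem is treated in \cite{DMM,HLM}. In odd rank at least $5$ it was, as far as we know, solved only for rank $5$ and large $q$ \cite{Heering24}. For $J=\{d,d+1\}$ and $q$ large in terms of $d$, the next theorem is contained in \cite{MW,Heering26}.

\begin{Theorem}\label{main3}
Under the hypotheses of Theorem \ref{main1}, a largest independent set of $q\Gamma_{2d+1,J}$ contains exactly the proportion
\begin{align*}
\frac{1}{[2d+1]}\left([d]+\frac{q^d}{q^d+1}\right)
\end{align*}
of all vertices, and it contains a point-pencil or a dual point-pencil.
\end{Theorem}

The overall plan is that of \cite{DMW2}. One attaches a base point to most color classes, finds a subspace $U$ of rank $d+2$ containing most base points, and counts the flags that meet $U$ in an unused point. The estimates of \cite{DMW2,Heering26} gain a factor of order $q$, which is of no use over a small field, so each step needs a different argument.

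First, eigenvalues and a fourth moment estimate show that every independent set of chambers lies in a pencil up to a small error (Theorem \ref{structure}). Fourth moments were used in this way on Grassmann graphs and related spaces in \cite{KMS,KM,EKL}; we prove the explicit estimate that we need. Secondly, $U$ is obtained from a stability version of the Bose--Burton theorem \cite{BB} for points and hyperplanes together (Proposition \ref{subspace}). A related exact blocking problem is studied in \cite{ADD}. Thirdly, we show that a color class which leaves its pencil in the wrong way loses far more than it gains (Lemma \ref{tradeoff}). Used both in $V$ and in its quotients by points, this makes the final count exact.

\section{Independent sets and colorings}
For the rest of the paper we let $n\ge6$, put
\begin{align*}
d:=\lfloor n/2\rfloor,\qquad Q:=q^{d-2},\qquad u:=q^{d-n},\qquad\eta:=2^{-18},
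\end{align*}
and assume $Q\ge2^{90}$. Even $n$ is needed because we pass to quotient spaces. Since $n\le2\log_2Q+5$ and $185^{9/2}<2^{34}$, we have
\begin{align}\label{Qlarge}
Q\ge2^{56}n^{9/2}\qquad\text{and}\qquad Q\ge2^{82}n.
\end{align}

Let $X$ be the set of chambers $c=(c_1,\dots,c_{n-1})$ of $V$, where $\rank c_j=j$, and put $c_0:=0$ and $c_n:=V$. Let $\mu$ be the uniform probability measure on $X$. The \emph{density} of a set $F$ in a set $\Omega$ is $\mu(F\cap\Omega)/\mu(\Omega)$. Two chambers are adjacent, or \emph{opposite}, if and only if $c_j\cap c'_{n-j}=0$ for all $j$.

The \emph{lift} of a set of flags of type $J$ is the set of chambers containing one of these flags. Lifting preserves proportions, independence and the property of being a cover. For lower bounds on $\chi$ we may therefore work with chambers.

For a point $P$ and a hyperplane $H$ put
\begin{align*}
\Omega_j(P):=\{c\in X\mid P\le c_j\},\qquad\Omega_j(H):=\{c\in X\mid c_{n-j}\le H\},
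\end{align*}
and in both cases $O_j:=\Omega_j\setminus\Omega_{j-1}$. A duality of $V$ interchanges the two kinds of sets. We have
\begin{align*}
\mu(\Omega_j)=\frac{[j]}{[n]}\le q^{j-n}\qquad\text{and}\qquad\mu(O_j)=\frac{q^{j-1}}{[n]}\ge\frac12q^{j-n}.
\end{align*}
We call $\Omega_d(P)$ and $\Omega_d(H)$ the \emph{pencils} with \emph{base} $P$ and $H$. They have measure at most $u$.

\begin{Lemma}\label{quotient}
Let $n=2d+1$. For $c\in O_{d+1}(P)$ let $c/P$ be the chamber of $V/P$ given by the subspaces $(c_j+P)/P$. Every chamber of $V/P$ has $q^d$ preimages, and two chambers of $O_{d+1}(P)$ are opposite if and only if their images are.
\end{Lemma}
\begin{proof}
The image determines $c_j$ for $j>d$, and a preimage is fixed by choosing the complement $c_d$ of $P$ in $c_{d+1}$. For $j\le d$ we have $P\not\le c_j$ and $P\le c'_{n-j}$. Hence $c_j\cap c'_{n-j}=0$ is equivalent to $(c_j+P)\cap c'_{n-j}=P$. The same holds with $c$ and $c'$ interchanged.
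\end{proof}

The next two constructions are taken from \cite[Section 2]{DMW2}. In both, $n=2d+1$ and $d,d+1\in J$.

\begin{Example}[Independent sets]\label{exind}
For a point $P$ on a line $\ell$, let $F(P,\ell)$ consist of the flags $c$ of type $J$ with $P\le c_d$ or $\ell\le c_{d+1}$. Any two of them satisfy $c_d\cap c'_{d+1}\ne0$ or $c'_d\cap c_{d+1}\neq 0$, so this set is independent. By Lemma \ref{quotient} and $[d]/[2d]=1/(q^d+1)$, it has the size given in Theorem \ref{main3}.
\end{Example}

\begin{Example}[Coverings]\label{excover}
Let $U$ have rank $d+2$, let $P_0$ be a point on a line $\ell_0$ of $U$, and let $W$ consist of the other $q$ points of $\ell_0$. In a plane of $U$ on $\ell_0$, incidence is a $q$-regular relation between the points off $\ell_0$ and the lines other than $\ell_0$ that meet $W$. Choose a perfect matching in each such plane, and match $P_0$ with $\ell_0$.

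The $[d+2]-q$ sets $F(P,\ell)$ of the matched pairs cover all flags. Indeed, $c_d$ contains a point of $U$, and if this point is in $W$, then $c_{d+1}\cap U$ contains a line through it. Thus $\chi(q\Gamma_{2d+1,J})\le[d+2]-q$.
\end{Example}

\section{Preliminaries}
Here we collect three lemmas on functions on $X$, and then prove Proposition \ref{subspace} on sets of points and hyperplanes.

\subsection{Eigenvalues and moments}
We equip $\mathbb{R}^X$ with the inner product $\langle f,g\rangle:=\EE fg$, the expectation being taken with respect to $\mu$. Let $Tf(c)$ be the average of $f$ over the $q^{\binom n2}$ chambers opposite to $c$. The operator $T$ is self-adjoint and commutes with $GL(V)$. If $F$ is independent, then $T\one_F$ vanishes on $F$.

Let $\Lambda$ be the space of real functions $w$ on the points with $\sum_Pw(P)=0$, with the standard inner product $w\cdot w'$. For a subspace $A$ we write $w(A):=\sum_{P\le A}w(P)$.

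\begin{Result}[\cite{Steinberg,Brouwer}, see also \cite{DMM}]\label{spectrum}
The irreducible constituents of the $GL(V)$-module $\mathbb{R}^X$ are indexed by the partitions $\lambda$ of $n$. The partition $(n)$ gives the constants, and $(n-1,1)$ gives $\Lambda$, which has multiplicity $n-1$. On the isotypic component of $\lambda$, the operator $T^2$ is the scalar $q^{\mathrm{ct}(\lambda)-\binom n2}$, where $\mathrm{ct}(\lambda)$ is the sum of $j-i$ over the boxes $(i,j)$ of $\lambda$.
\end{Result}

Let $L$ be the component of $(n-1,1)$ and let $\pi$ be the orthogonal projection onto $L$. Every partition other than $(n)$ and $(n-1,1)$ has $\mathrm{ct}(\lambda)\le\mathrm{ct}(n-2,2)=\binom n2-2n+2$. Hence
\begin{align}\label{norms}
\|Tf\|=q^{-n/2}\|f\|\ \text{ for }f\in L,\qquad\|Tf\|\le q^{1-n}\|f\|\ \text{ for }f\perp L,\ \EE f=0.
\end{align}
In rank $2d$, Hoffman's bound now shows that independent sets have measure at most $1/(q^d+1)$. By Lemma \ref{quotient}, an independent set $F$ in rank $n=2d+1$ therefore satisfies
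\begin{align}\label{special}
\mu(F\cap O_{d+1}(P))\le\frac{q^d}{(q^d+1)[n]}\le q^{1-n}.
\end{align}

For $1\le j\le n-1$ let $L_j\le L$ consist of the functions $c\mapsto w(c_j)$ with $w\in\Lambda$, and let $\pi_j$ be the orthogonal projection onto $L_j$. The space $L_j$ contains $\one_\Omega-\mu(\Omega)$ for $\Omega=\Omega_j(P)$. It also does so for $\Omega=\Omega_{n-j}(H)$, because $\one_\Omega$ is then an affine function of the number of points of $c_j\cap H$. As $L_j$ is irreducible, it is spanned by the functions of either kind. In particular, a duality maps $L_j$ to $L_{n-j}$.

\begin{Lemma}\label{gram}
Every $f\in\mathbb{R}^X$ satisfies $\|\pi f\|^2\le6n\max_j\|\pi_jf\|^2$.
\end{Lemma}
\begin{proof}
For $i\le j$ and $w,w'\in\Lambda$, conditioning on $P\le c_i$ for each point $P$ gives
\begin{align}\label{cov}
\EE\,w(c_i)w'(c_j)=a_ib_j\,(w\cdot w'),\qquad a_i:=\frac{[i]}{[n]},\quad b_j:=1-\frac{[j-1]}{[n-1]}.
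\end{align}
So $(e_jw)(c):=w(c_j)/\sqrt{a_jb_j}$ defines an isometry $e_j\colon\Lambda\to L_j$, and $e_i^*e_j$ is the scalar $r_{i+1}\cdots r_j$, where $r_j>0$ and
\begin{align*}
r_j^2=\frac{a_{j-1}b_j}{a_jb_{j-1}}=\frac{q[j-1][n-j]}{[j][n-j+1]}\le\frac12.
\end{align*}
Put $e'_1:=e_1$ and $e'_j:=(e_j-r_je_{j-1})/(1-r_j^2)^{1/2}$ for $j\ge2$. These $n-1$ maps are isometries with mutually orthogonal images, and the images span $L$ by Result \ref{spectrum}. Thus $\|\pi f\|^2=\sum_j\|(e'_j)^*f\|^2$. The claim follows from $\|e_j^*f\|=\|\pi_jf\|$ and $(1+r_j)^2/(1-r_j^2)<6$.
\end{proof}

\begin{Lemma}\label{fourth}
Let $g\in L_j$, and suppose that the average of $g$ over each set $\Omega_j(P)$ and each set $\Omega_{n-j}(H)$ has absolute value at most $\eps$. Then
\begin{align*}
\EE g^4\le7\eps^2\|g\|^2+5q^2\|g\|^4.
\end{align*}
\end{Lemma}
\begin{proof}
By duality we may assume $j\ge3$, so that $1-q^{-j}\ge\frac78$. Write $g(c)=w(c_j)$, $s:=w\cdot w$ and $p:=q^{j-n}\le1/q$. The averages in question are $b_jw(P)$ and $\frac{[j]}{[n-1]}w(H)$, and $b_j\ge1-p$. Together with \eqref{cov} this yields
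\begin{align}\label{wbounds}
|w(P)|\le2\eps,\qquad qp\,|w(H)|\le\tfrac87\eps,\qquad p(1-p)s\le\tfrac87\|g\|^2.
\end{align}
Summing over all quadruples of points, define
\begin{align*}
\Phi(x):=\sum w(P_1)w(P_2)w(P_3)w(P_4)\,x^{\rank(P_1+P_2+P_3+P_4)}.
\end{align*}
For a uniformly random linear map $\xi\colon V\to GF(q)^k$ we have $\EE\,w(\ker\xi)^4=\Phi(q^{-k})$, and similarly $\EE\,w(\ker\xi)^2=q^{-k}(1-q^{-k})s$. For $k=n-j$ the map is onto with probability at least $1-q^{-j}$, and in that case its kernel is distributed like $c_j$. Hence $\EE g^4\le\frac87\Phi(p)$.

As $\Phi(0)=\Phi(1)=0$, we can write $\Phi(x)=x(1-x)\Psi(x)$ with $\Psi(x)=k_0+k_1x+k_2x^2$. Then
\begin{align}\label{interpol}
\Psi(p)=(1-q^2p^2)k_0+p(1-qp)k_1+q^2p^2\Psi(1/q).
\end{align}
Here $k_0=\sum_Pw(P)^4\le4\eps^2s$. The two moment formulas for $k=1$ give $\Psi(1/q)\le s\max_Hw(H)^2$.

The number $k_1$ is the sum of $w(P_1)\cdots w(P_4)$ over the quadruples of rank at most $2$. Those with at least three equal entries contribute $-3k_0\le0$, since $\sum_Pw(P)=0$. Every other quadruple satisfies $P_1\ne P_2$ and $P_3\ne P_4$, or it satisfies $P_1\ne P_3$ and $P_2\ne P_4$. In the first case we use
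\begin{align*}
2|w(P_1)\cdots w(P_4)|\le w(P_1)^2w(P_2)^2+w(P_3)^2w(P_4)^2.
\end{align*}
A line carries $q(q+1)$ ordered pairs of distinct points, so the absolute values of these terms add up to at most $q(q+1)s^2$. The second case is symmetric, and thus $k_1\le3q^2s^2$.

Now \eqref{wbounds} and \eqref{interpol} show
\begin{align*}
\EE g^4\le\tfrac{64}{49}\|g\|^2\left(4\eps^2+\tfrac{24}{7}q^2\|g\|^2+\tfrac{64}{49}\eps^2\right),
\end{align*}
which implies the claim.
\end{proof}

The next proof bounds an eigenvalue by a trace divided by a multiplicity, an idea familiar from \cite{SX,Gowers}.

\begin{Lemma}\label{mixing}
Let $P$ be a point.
\begin{enumerate}[label=(\alph*)]
\item Let $\Omega$ be a non-empty union of sets $O_i(P)$, let $Z\subseteq\Omega$ and $f:=\one_Z$. Let $\bar f$ arise from $f$ by averaging over each $O_i(P)$. Then $T\bar f\le2\mu(Z)$ everywhere, and
\begin{align*}
\|Tf-T\bar f\|^2\le(n+2)q^{1-n}\mu(\Omega)\mu(Z).
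\end{align*}
\item If $F$ is independent and $1\le j\le n-1$, then
\begin{align*}
\mu(F\cap O_j(P))\cdot\mu(F\setminus\Omega_{n-j}(P))\le2nq^{1-n}\mu(O_j(P)).
\end{align*}
\end{enumerate}
\end{Lemma}
\begin{proof}
We omit $P$ from the notation. If $c$ is a random chamber opposite to $c'$, then $c_i$ is a uniformly random complement of $c'_{n-i}$. Therefore
\begin{align}\label{Tpencil}
T\one_{\Omega_i}=q^{i-n}(1-\one_{\Omega_{n-i}}).
\end{align}

(a) From \eqref{Tpencil} we get $T\one_{O_i}\le q^{i-n}\le2\mu(O_i)$, which proves the first claim.

Let $G$ be the stabilizer of $P$ in $GL(V)$; its orbits on $X$ are the sets $O_i$. On the points other than $P$ it acts as a rank three group, and the constituents have degrees $1$, $[n-1]-1$ and $(q-1)[n-1]$. Let $L'$ be the orthogonal complement in $L$ of the $G$-invariant elements of $L$. Then every non-zero $G$-submodule of $L'$ has dimension at least $[n-1]-1$.

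The operator $h\mapsto\pi(\one_\Omega\,\pi h)$ is positive semidefinite and commutes with $G$. Its trace is $\mu(\Omega)\dim L$, because the matrix of $\pi$ has constant diagonal. Its eigenvalues on $L'$ are therefore at most
\begin{align*}
\mu(\Omega)\frac{(n-1)([n]-1)}{[n-1]-1}\le nq\,\mu(\Omega).
\end{align*}
The function $f':=f-\bar f$ is supported on $\Omega$, has mean zero and satisfies $\|f'\|^2\le\mu(Z)$. Moreover $h:=\pi f'$ lies in $L'$. From
\begin{align*}
\|h\|^2=\langle f',\one_\Omega h\rangle\le\|f'\|\sqrt{nq\,\mu(\Omega)}\,\|h\|
\end{align*}
and \eqref{norms} we obtain $\|Tf'\|^2\le(nq^{1-n}\mu(\Omega)+q^{2-2n})\mu(Z)$. Finally, $q^{1-n}\le2\mu(\Omega)$.

(b) Apply (a) with $\Omega=O_j$ and $Z=F\cap O_j$. On $F\setminus\Omega_{n-j}$ we have $Tf=0$. On this set \eqref{Tpencil} gives $T\one_{O_j}\ge q^{j-n}-q^{j-1-n}=(1-q^{-n})\mu(O_j)$, and so $T\bar f\ge(1-q^{-n})\mu(Z)$. The claim follows since $n+2\le2n(1-q^{-n})^2$.
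\end{proof}

\subsection{Sets of points and hyperplanes}

\begin{Lemma}\label{avoid}
Let $P_1,\dots,P_k$ be distinct points of a vector space over $GF(q)$, and let $\rho$ be the proportion of hyperplanes containing none of them.
\begin{enumerate}[label=(\alph*)]
\item We have $\rho\ge\frac38\bigl(1-\frac{k(k-1)}{q(q+1)}\bigr)$.
\item If $k\le q+1$ and the points do not form a full line, then $\rho\ge\frac1{4q}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
We may assume $1\le k\le q+1$. A random linear form is non-zero on $P_1$ with probability $1-1/q$. Given this, it vanishes on each other $P_i$ with probability $1/q$. Hence $\rho\ge(q-1)(q+1-k)/q^2$. For $k\le q$ this gives (b). It also gives (a), whose right hand side equals $\frac{3(q+1-k)(q+k)}{8q(q+1)}$.

For $k=q+1$ only (b) needs proof. We can number the points so that at least $q/2$ of them are off the line $P_1+P_2$. For each such $P_i$, the form vanishes on both $P_2$ and $P_i$ with conditional probability $q^{-2}$. The union bound thus improves by $\frac1{2q}$, and $\rho\ge(1-\frac1q)\frac1{2q}$.
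\end{proof}

\begin{Proposition}\label{subspace}
Let $n=2d+1$ and $\theta:=[d+2]$. Let $S$ be a set of points and $\HH$ a set of hyperplanes with $|\HH|\le|S|$ and $|S|+|\HH|\le\theta$. Suppose that the chambers lying in no pencil with base in $S\cup\HH$ have measure $\beta\le2^{-15}/q$. Then $|\HH|\le2^{-9}q^d$, and there is a subspace $U$ of rank $d+2$ that has at most $\frac3{64}q^{d+1}$ points outside $S$.
\end{Proposition}
\begin{proof}
Put $z:=|\HH|/\theta\le\frac12$, so $|S|\le(1-z)\theta$. For a random chamber $c$, let $x_j$ be the number of points of $S$ in $c_j$, and let $y_j$ be the number of members of $\HH$ containing $c_j$. Then $\beta=\Pr(x_d=y_{d+1}=0)$. Put $a:=\Pr(x_d=0)$.

For $0\le i<d$ the space $V/c_{d-i-1}$ has at least $q^i\theta$ points. Hence
\begin{align}\label{greedy}
\Pr(x_{d-i}=0\mid c_{d-i-1})\ge1-(1-z)q^{-i}\qquad\text{whenever }x_{d-i-1}=0.
\end{align}
Since $\prod_{i\ge1}(1-2^{-i})>\frac14$, it follows that $\Pr(x_{d-1}=0)\ge\frac14$ and $a\ge z/4$. Counting hyperplanes and pairs of hyperplanes gives
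\begin{align}\label{ymoments}
\EE y_{d-i}\le\frac{zq^{i+2}}{q-1}\qquad\text{and}\qquad\EE\,y_j(y_j-1)\le(\EE y_j)^2.
\end{align}

\emph{Step 1. If $q\ge3$, then $z<\frac1{16}$.}
By \eqref{greedy} and its dual,
\begin{align*}
a\ge a_0:=\tfrac12z(1+z)\qquad\text{and}\qquad\Pr(y_{d+1}=0)\ge b_0:=\tfrac12(1-z)(2-z).
\end{align*}
Scale the indicator functions of these two events down to means $a_0$ and $b_0$. Their variances are then at most $a_0(1-a_0)$ and $b_0(1-b_0)$. The incidence graph of the subspaces of ranks $d$ and $d+1$ has valency $[d+1]$ and second largest eigenvalue $\sqrt q\,[d]\le[d+1]/\sqrt3$, see \cite[Section 9.3]{BCN}. With $s:=z(1-z)$, the expander mixing lemma yields
\begin{align*}
\beta\ge a_0b_0-\sqrt{\tfrac13a_0b_0(1-a_0)(1-b_0)}=\frac{s(2+s)}4\left(1-\sqrt{1-\frac{2s}{6+3s}}\right)\ge\frac{s^2}{12}.
\end{align*}
For $z\ge\frac1{16}$ this contradicts the bound on $\beta$.

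\emph{Step 2. If $q=2$, then $z<\frac1{16}$.}
We identify hyperplanes with linear forms. Call a subspace \emph{open} if the forms of $\HH$ that vanish on it all take the value $1$ on some common vector. Equivalently, no odd number of these forms has sum zero. Subspaces containing an open subspace are open.

Among at most four distinct non-zero forms, there is at most one odd subset with sum zero. Among five there is at most one, or there are exactly two, namely two triples with one form in common. So, given $c_j$, the probability that $c_{j+1}$ is not open is at most $\frac14$ if $y_j\le4$, and at most $\frac14+\frac14-\frac18=\frac38$ if $y_j\le5$.

Let $\gamma$ be the probability that $x_d=0$, $y_d\le5$ and $c_d$ is open. A solvable system of at most five linear equations is satisfied by at least $2^{-5}$ of all vectors. Hence $\beta\ge2^{-5}\gamma$, and so $\gamma\le2^{-11}<0.0005$.

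By \eqref{greedy} we have $\Pr(x_{d-2}=0)\ge\frac{1+z}2$ and $\Pr(x_{d-1}=0)\ge\frac{(1+z)^2}4$. By \eqref{ymoments} we have $\EE y_{d-2}\le16z$ and $\EE y_{d-1}\le8z$. Markov's inequality for $(y_j-1)(y_j-2)$ together with \eqref{ymoments} gives
\begin{align*}
\Pr(y_j>k)\le\frac{(\lambda-1)^2+1}{k(k-1)}\qquad\text{for }k\ge2\text{ and }\lambda\ge\max\{2,\EE y_j\}.
\end{align*}
For $z\le0.27$ we start from the event $x_{d-2}=0$, $y_{d-2}\le5$. We then choose an open $c_{d-1}$ missing $S$, and then $c_d$ missing $S$. For larger $z$ we start from $x_{d-1}=0$ together with $y_{d-1}\le4$ or $y_{d-1}\le5$, respectively, and choose an open $c_d$ missing $S$. Using \eqref{greedy} we find
\begin{align*}
\gamma&\ge\left(\tfrac12-\tfrac1{10}\right)\left(\tfrac18+\tfrac z2\right)z\ge0.4\cdot\tfrac18\cdot\tfrac1{16}&&\text{for }\tfrac1{16}\le z\le\tfrac18,\\
\gamma&\ge\left(\tfrac{1+z}2-\tfrac{(16z-1)^2+1}{20}\right)\left(\tfrac18+\tfrac z2\right)z\ge0.033\cdot\tfrac3{16}\cdot\tfrac18&&\text{for }\tfrac18\le z\le0.27,\\
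\gamma&\ge\left(\tfrac{(1+z)^2}4-\tfrac{(8z-1)^2+1}{12}\right)\left(z-\tfrac14\right)\ge0.025\cdot0.02&&\text{for }0.27\le z\le0.39,\\
\gamma&\ge\left(\tfrac{(1+z)^2}4-\tfrac{(8z-1)^2+1}{20}\right)\left(z-\tfrac38\right)\ge0.0625\cdot0.015&&\text{for }0.39\le z\le\tfrac12.
\end{align*}
In each line the first factor is concave, so it only has to be checked at the endpoints. All four bounds are at least $0.0005$. Thus $z<\frac1{16}$.

\emph{Step 3. We have $a\le2^{-12}/q$ and $|\HH|\le2^{-9}q^d$.}
The dual of Lemma \ref{avoid}(a), applied in $V/c_d$, and \eqref{ymoments} show
\begin{align*}
\beta\ge\frac38\left(a-\frac{z^2q^3}{(q-1)^2(q+1)}\right)\ge\frac38a-z^2.
\end{align*}
As $z^2\le z/16\le a/4$, we get $a\le8\beta$ and $z\le4a\le2^{-10}/q$. Now use $\theta\le2q^{d+1}$.

\emph{Step 4. The set $S$ contains many lines.}
Fix $c_{d-1}$ with $x_{d-1}=0$ and project $S$ to the $\theta$ points of $V/c_{d-1}$. Since $|S|\le\theta$, the number of points hit more than once is at most the number of points not hit. If $x_{d+1}>q+1$, then the line $c_{d+1}/c_{d-1}$ contains a point that is hit more than once. Averaging over $c_{d-1}$ gives
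\begin{align*}
\Pr(x_{d-1}=0,\ x_{d+1}>q+1)\le(q+1)a.
\end{align*}
By Lemma \ref{avoid}(b), the probability that $x_{d+1}\le q+1$ and $S\cap c_{d+1}$ is not a line is at most $4qa$.

As $\Pr(x_{d-1}=0)\ge\frac14$, there is a subspace $c_{d-1}$ missing $S$ such that $S\cap c_{d+1}$ is a line for a proportion of at least $1-22qa$ of the subspaces $c_{d+1}$ on it. These lines are distinct, because each of them spans its $c_{d+1}$ together with $c_{d-1}$.

\emph{Step 5. Construction of $U$.}
We use the standard argument that a set which is almost closed under addition is close to a subgroup, compare \cite{Fournier}. Put $\Theta:=q^{d+2}$ and $\tau:=2^{-7}$. Let $A$ be the set of all vectors in the points of $S$, including $0$, so $|A|\le\Theta$. For $v\in V$ let
\begin{align*}
r(v):=|\{t\in A\mid t+v\in A\}|\qquad\text{and}\qquad\partial(v):=\Theta-r(v).
\end{align*}
Then $\partial(v+v')\le\partial(v)+\partial(v')$ and $\sum_vr(v)=|A|^2\le\Theta^2$. Counting the ordered bases of the lines from Step 4, we get
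\begin{align*}
\sum_{v\in A}r(v)\ge(1-22\cdot2^{-12})(\Theta-1)(\Theta-q)\ge(1-\tau)\Theta^2.
\end{align*}
Consequently $|A|\ge(1-\tau)\Theta$, and both $\sum_{v\in A}\partial(v)$ and $\sum_{v\notin A}r(v)$ are at most $\tau\Theta^2$.

Let $U:=\{v\mid\partial(v)\le\Theta/2\}$ and $v\in U$. Each of the $|A|-r(v)$ vectors $t\in A$ with $t+v\notin A$ satisfies $r(t+v)+\partial(t)\ge\Theta/2$. Summing over them gives $|A|-r(v)\le4\tau\Theta$, so $\partial(v)\le5\tau\Theta$. Hence $U$ is closed under addition. It is also closed under scalar multiplication, so it is a subspace.

At most $2\tau\Theta$ vectors of $A$ lie outside $U$, so $U$ contains at least $(1-3\tau)\Theta$ vectors of $A$. On the other hand, $\sum_vr(v)\le\Theta^2$ shows that $U$ has at most $\Theta/(1-5\tau)$ vectors. Thus $U$ has rank $d+2$, and at most $3\tau\Theta/(q-1)\le\frac3{64}q^{d+1}$ of its points lie outside $S$.
\end{proof}

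\section{The structure of large independent sets}
In this section $n$ may be even or odd, and $F$ is an independent set of chambers.

\begin{Lemma}\label{global}
If $F$ has density at most $\eps$ in all sets $\Omega_j(P)$ and $\Omega_j(H)$ with $1\le j\le n-1$, then
\begin{align*}
\mu(F)\le\max\{490n^2q^{2-n},\ 17n\eps^{2/3}q^{-n/2}\}.
\end{align*}
\end{Lemma}
\begin{proof}
Put $f:=\one_F$ and $\nu:=\mu(F)$, and assume $\nu>490n^2q^{2-n}$. By \eqref{norms},
\begin{align*}
0=\langle f,Tf\rangle\ge\nu^2-q^{-n/2}\|\pi f\|^2-q^{1-n}\nu,
\end{align*}
so $\|\pi f\|^2\ge\frac67q^{n/2}\nu^2$. By Lemma \ref{gram} there is an index $j$ such that $g:=\pi_jf$ satisfies
\begin{align*}
t:=\frac{\|g\|^2}{\nu}\ge\frac{q^{n/2}\nu}{7n}.
\end{align*}
In particular $t^2\ge10q^2\nu$.

Let $\Omega$ be one of the sets $\Omega_j(P)$ or $\Omega_{n-j}(H)$. Since $\one_\Omega-\mu(\Omega)\in L_j$, the average of $g$ over $\Omega$ is the density of $F$ in $\Omega$ minus $\nu$. Averaging the hypothesis over $P$ gives $\nu\le\eps$. So Lemma \ref{fourth} applies.

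The average of $g$ over $F$ is $t$, and thus $\EE g^4\ge\nu t^4$ by convexity. It follows that $t^3\le7\eps^2+5q^2\nu t\le7\eps^2+t^3/2$. Hence $t\le(14\eps^2)^{1/3}$, which gives the claim.
\end{proof}

\begin{Theorem}\label{structure}
There is a pencil $\Pi$ with $\mu(F\setminus\Pi)\le\eta u$. If $\mu(F)\ge\frac34u$, then every such pencil satisfies $\mu(F\setminus\Pi)\le\eta u/q$.
\end{Theorem}
\begin{proof}
Put $\eps:=2^{-35}n^{-3/2}q^{-1}$ and $\Delta:=2nq^{1-n}/\eps$. As $q^{2-n}=u/Q$, \eqref{Qlarge} gives $n^2\Delta\le\eta u/4$. For $1\le j\le n-1$, call a point or hyperplane \emph{$j$-heavy} if $F$ has density greater than $\eps$ in the corresponding set $O_j$. By Lemma \ref{mixing}(b),
\begin{align}\label{heavy}
\mu(F\setminus\Omega_{n-j}(P))\le\Delta\qquad\text{if $P$ is $j$-heavy}.
\end{align}

\emph{Case 1. Some point or hyperplane is $j$-heavy with $q^{d-j}\le2^{22}$.}
By duality we may assume that it is a point $P$. For $d<k\le n-j$ the sets $O_k(P)$ and $\Omega_{n-k}(P)$ are disjoint, so Lemma \ref{mixing}(b) gives $\mu(F\cap O_k(P))^2\le2nq^{1-2n+k}$. We sum the resulting geometric series and use \eqref{heavy} and \eqref{Qlarge} to find
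\begin{align*}
\mu(F\setminus\Omega_d(P))\le\Delta+4\sqrt{2nq^{1-n-j}}\le\Delta+4u\sqrt{2nq^{d-j}/Q}\le\eta u.
\end{align*}

\emph{Case 2. Points and hyperplanes are $j$-heavy only for $q^{d-j}>2^{22}$.}
For each $j$ and each $j$-heavy point or hyperplane, remove the corresponding set $O_j$ from $F$. We estimate the measure removed for the $j$-heavy points, where $j<d$ is fixed.

If there is just one such point, this measure is at most $q^{j-d}u$. Otherwise the $j$-heavy points span a subspace $R$ of rank $r\ge2$, and every removed chamber has $c_j\cap R\ne0$. By \eqref{heavy}, all chambers of $F$ outside a set of measure $r\Delta$ satisfy $R\le c_{n-j}$. The chambers with $R\le c_{n-j}$ and $c_j\cap R\ne0$ have measure at most
\begin{align*}
q^{-jr}\cdot[r]q^{2j-n}\le2q^{1-n}.
\end{align*}
Summing over $j$, and adding the same bound for hyperplanes, the total measure removed is at most
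\begin{align*}
4\cdot2^{-22}u+(n-2)(n\Delta+2q^{1-n})\le\tfrac14\eta u+n^2\Delta\le\tfrac12\eta u.
\end{align*}
The remaining set has density at most $\eps$ in all sets $O_j$ with $j<n$, and hence in all sets $\Omega_j$ with $j<n$. By Lemma \ref{global}, \eqref{Qlarge} and $q^{-n/2}\le u\sqrt q$, its measure is at most $\eta u/2$. So $\mu(F)\le\eta u$, and any pencil will do.

For the second statement let $\mu(F)\ge\frac34u$ and, by duality, $\Pi=\Omega_d(P)$. Since $\mu(\Omega_{d-1}(P))\le u/2$, we have $\mu(F\cap O_d(P))\ge u/5$. Lemma \ref{mixing}(b) gives $\mu(F\setminus\Omega_{n-d}(P))\le10nq^{1-n}$. Adding \eqref{special} if $n$ is odd, we obtain $\mu(F\setminus\Pi)\le11nu/(qQ)\le\eta u/q$.
\end{proof}

\begin{Notation}
Any pencil $\Pi$ with $\mu(F\setminus\Pi)\le\eta u$ is called a \emph{pencil of $F$}. Fix a subspace $U$ of rank $n-d+1$. For a point $Y$ of $U$ and a set $W$ of points of $U$ we put
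\begin{align*}
M_Y:=\{c\in X\mid c_d\cap U=Y\},\qquad M_W:=\bigcup_{Y\in W}M_Y,\qquad m:=\mu(M_Y).
\end{align*}
We say that $F$ \emph{owns} $Y$ if $\mu(M_Y\setminus F)\le m/8$.
\end{Notation}

\begin{Lemma}\label{private}
Let $Y$ be a point of $U$.
\begin{enumerate}[label=(\alph*)]
\item We have $u/4\le m\le u$.
\item If $B$ has rank $n-d$ and $Y\not\le B$, then more than a quarter of the chambers of $M_Y$ satisfy $c_d\cap B=0$.
\item We have $T\one_{M_Y}\ge m$ outside $\Omega_{n-d}(Y)$.
\item A pencil $\Omega_d(P)$ with $P\ne Y$ misses $M_Y$ if $P\le U$, and has density $u$ in $M_Y$ otherwise. A pencil $\Omega_d(H)$ has density at most $qu$ in $M_Y$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Put $\kappa_k:=\prod_{i=1}^k(1-q^{-i})>\frac14$. A chamber lies in $M_Y$ exactly when $Y\le c_d$ and $c_d/Y$ is one of the $q^{(d-1)(n-d)}$ complements of $U/Y$ in $V/Y$. Hence $m=u\kappa_d/\prod_{i=n-d+1}^n(1-q^{-i})$. The denominator lies between $1-q^{-d}$ and $1$, so $u\kappa_d\le m\le u\kappa_{d-1}$. This proves (a).

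Write $U/Y$ and $(B+Y)/Y$ as the kernels of surjections $\phi_1,\phi_2$ from $V/Y$ to $K:=GF(q)^{d-1}$, and put $Z:=\phi_2(\ker\phi_1)$. The complements of $U/Y$ correspond to the right inverses $\sigma$ of $\phi_1$. For random $\sigma$, the map $\phi_2\sigma$ is uniformly distributed on a coset of $\mathrm{Hom}(K,Z)$. The induced map $K\to K/Z$ is onto and does not depend on $\sigma$. The map $\phi_2\sigma$ is invertible exactly when it sends the kernel of this induced map bijectively to $Z$, which has probability $\kappa_{\rank Z}$.

So a proportion of at least $\kappa_{d-1}$ of the complements of $U/Y$ are complements of $(B+Y)/Y$, and vice versa. This gives (b). A random complement of $B$ contains $Y$ with probability $u$, so it meets $U$ exactly in $Y$ with probability at least $u\kappa_{d-1}\ge m$. This gives (c).

For (d), a random complement of $U/Y$ contains a given point outside $U/Y$ with probability $u$. It lies in $H/Y$ with probability $q^{1-d}$ if $Y\le H$ and $U\not\le H$, and for other $H$ no chamber of $M_Y$ has $c_d\le H$. For odd $n$, the further condition $c_{d+1}\le H$ contributes a factor of at most $1/q$.
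\end{proof}

\begin{Lemma}\label{tradeoff}
Suppose that $F$ owns $Y$.
\begin{enumerate}[label=(\alph*)]
\item The only pencil of $F$ is $\Omega_d(Y)$. In particular, $F$ owns no other point.
\item If $q\ge2n$, then $F\subseteq\Omega_{n-d}(Y)$.
\item We have $\mu(F\setminus\Omega_{n-d}(Y))\le\eta q^{-2}\mu(M_Y\setminus F)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
A pencil of $F$ has density at least $\frac78-4\eta>qu$ in $M_Y$, so (a) follows from Lemma \ref{private}(d).

Let $f$ be the indicator function of $M_Y\setminus F$. Put $\gamma:=\EE f\le m/8$ and $F':=F\setminus\Omega_{n-d}(Y)$. As $F$ is independent, we have $Tf=T\one_{M_Y}\ge m$ on $F'$.

The chambers opposite to a given one have measure $\prod_{i=1}^nq^{i-1}/[i]\ge(1-1/q)^n$. For $q\ge2n$ this is at least $\frac12$, so $Tf\le2\gamma<m$ everywhere and $F'$ is empty. This proves (b), and (c) for $q\ge2n$.

Let $q<2n$, and apply Lemma \ref{mixing}(a) with $\Omega=\Omega_d(Y)$. On $F'$ we have $Tf-T\bar f\ge\frac34m\ge\frac3{16}u$. Therefore
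\begin{align*}
\mu(F')\le29(n+2)q^{1-d}\gamma\le\frac{58n(n+2)}{Q}\,q^{-2}\gamma\le\eta q^{-2}\gamma.\tag*{\qedhere}
\end{align*}
\end{proof}

\begin{Lemma}\label{meetM}
Let $W$ be a set of points of $U$.
\begin{enumerate}[label=(\alph*)]
\item If $F$ owns no point of $W$, then $\mu(F\cap M_W)\le(\frac9{10}+|W|qu)\,m$.
\item If $n=2d$, then in any case $\mu(F\cap M_W)\le\max\{1,\frac9{10}+|W|q^{1-d}\}\,m$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) Let $\Pi$ be a pencil of $F$, so $\mu(F\setminus\Pi)\le4\eta m$. If its base is a point $Y\in W$, then $F\cap\Pi\cap M_W=F\cap M_Y$ has measure less than $\frac78m$. Otherwise $\mu(\Pi\cap M_W)\le|W|qum$ by Lemma \ref{private}(d).

(b) By (a) we may assume that $F$ owns some $Y\in W$. Then Lemma \ref{tradeoff}(c) gives $\mu(F\cap M_W)\le\mu(F\cap M_Y)+\mu(F\setminus\Omega_d(Y))\le m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
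Let $F$ be the lift of a largest independent set. By duality we may assume that $\Pi=\Omega_d(P)$ is a pencil of $F$. As $\mu(F)\ge\mu(\Pi)$, we have $\mu(\Pi\setminus F)\le\eta u\le m/8$. So $F$ owns $P$ for any choice of $U$ on $P$. Lemma \ref{tradeoff}(c) and \eqref{special} give
\begin{align*}
\mu(F)\le\frac{[d]}{[n]}+\frac{q^d}{(q^d+1)[n]}-(1-\eta)\mu(\Pi\setminus F).
\end{align*}
Comparison with Example \ref{exind} gives the value of $\mu(F)$ and shows $\Pi\subseteq F$.
\end{proof}

\section{The chromatic number of the graph \texorpdfstring{$q\Gamma_{2d+1,J}$}{qGamma}}
From now on $n=2d+1$, $\theta:=[d+2]$ and $N:=\theta-q$. Thus $u=q^{-d-1}$ and $\theta u<\frac q{q-1}$. We deduce Theorem \ref{main1} from the following statement on chambers.

\begin{Theorem}\label{partition}
Let $F_1,\dots,F_N$ be pairwise disjoint, possibly empty, independent sets with union $X$. Then, possibly after applying a duality, there is a subspace $U$ of rank $d+2$ such that every $F_i$ owns a point of $U$. These $N$ points are distinct.
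\end{Theorem}

The proof takes up Lemmas \ref{error} to \ref{final}. For each $i$ we choose a pencil $\Pi_i$ of $F_i$ and call its base the \emph{base} of the \emph{class} $F_i$. Let $S$ and $\HH$ be the sets of points and of hyperplanes that occur as bases. By duality we may assume $|\HH|\le|S|$. Put $E:=\bigcup_i(F_i\setminus\Pi_i)$.

\subsection{Construction of the subspace \texorpdfstring{$U$}{U}}

\begin{Lemma}\label{error}
We have $\mu(E)\le2^{-15}/q$.
\end{Lemma}
\begin{proof}
Let $k$ be the number of classes of measure less than $\frac34u$. By Theorem \ref{structure} the other classes have measure at most $(1+\eta/q)u$. Hence $1\le\frac{q+\eta}{q-1}-\frac14ku$. We also have $ku\le2$. Using Theorem \ref{structure} once more, we find
\begin{align*}
\mu(E)\le\frac{\eta Nu}q+\eta ku\le\frac\eta{q-1}+\eta\min\left\{2,\frac{4(1+\eta)}{q-1}\right\}\le\frac{8\eta}q.\tag*{\qedhere}
\end{align*}
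\end{proof}

Every chamber that lies in none of the pencils $\Pi_i$ belongs to $E$. So Proposition \ref{subspace} applies to $S$ and $\HH$.

\begin{Notation}
Let $U$ be the subspace given by Proposition \ref{subspace}. A class owns at most one point of $U$. As the classes are disjoint, a point is owned by at most one class. We use the following notation.
\begin{itemize}
\item $W$ is the set of points of $U$ that are owned by no class.
\item $\delta$ is the number of classes that own no point, so $|W|=q+\delta$.
\item For a point $P\notin W$ of $U$, the class owning $P$ is $F_P$. As in \cite{DMW2}, we call $F_P\cap O_{d+1}(P)$ its \emph{special part}.
\item $\Sigma$ is the union of these special parts, and $I:=\bigcup_P(F_P\setminus\Omega_{d+1}(P))$.
\end{itemize}
\end{Notation}

\begin{Lemma}\label{Wsmall}
We have $|W|\le2^{-8}q^d$.
\end{Lemma}
\begin{proof}
Since $|S|\le\theta$, at most $\frac3{64}q^{d+1}$ points of $S$ lie outside $U$. Let $Y$ be a point of $U$. By Lemma \ref{private}(d), the union of the pencils $\Pi_i\ne\Omega_d(Y)$ has density at most $\frac3{64}+2^{-9}<\frac1{16}$ in $M_Y$.

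Suppose that $Y\in W$ is the base of at most one class. Then more than $\frac18$ of $M_Y$ lies in classes with other bases, and so $\mu(E\cap M_Y)\ge m/16\ge u/64$. By Lemma \ref{error} there are at most $2^{-9}q^d$ such points $Y$.

By Lemma \ref{tradeoff}(a) these include all points of $U$ that are the base of no class. As $N\le\theta$, the number of points of $U$ that are the base of several classes is no larger than the number of those that are the base of none. The claim follows.
\end{proof}

\subsection{The proof of the theorem}
It remains to show $\delta=0$. For distinct points $P$ and $Y$ of $U$ the sets $\Omega_d(P)$ and $M_Y$ are disjoint. Therefore
\begin{align}\label{foreign}
F_P\cap M_Y\subseteq\Sigma\cup I\qquad\text{for }P\notin W\text{ and }Y\ne P.
\end{align}

\begin{Lemma}\label{Ismall}
If $\delta\ge1$, then $\mu(I)\le16\eta\delta m$.
\end{Lemma}
\begin{proof}
Let $D$ be the union of the disjoint sets $M_P\setminus F_P$ with $P\notin W$. By Lemma \ref{tradeoff}(c) we have $\mu(I)\le\eta q^{-2}\mu(D)$.

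By \eqref{foreign}, the set $D$ is covered by $\Sigma$, $I$ and the $\delta$ classes that own no point. Each class has measure at most $2u$, and \eqref{special} gives $\mu(\Sigma)\le\theta q^{-2d}\le2q^2u$. Hence $\mu(D)\le2(\delta+q^2)u+\eta\mu(D)$, and so $\mu(D)\le3(\delta+q^2)u$. It follows that $\mu(I)\le3\eta(\delta q^{-2}+1)u\le4\eta\delta u\le16\eta\delta m$.
\end{proof}

\begin{Lemma}\label{Sigmasmall}
We have $\mu(\Sigma\cap M_W)\le\bigl(q+\delta q^{2-d}+\binom{|W|}2q^{-d}\bigr)m$.
\end{Lemma}
\begin{proof}
For $c\in M_Y$ we have $c_d+U=V$, so $c_{d+1}\cap U$ is one of the $[d+1]$ lines $\ell$ of $U$ on $Y$. This partitions $M_Y$ into sets $M_{Y,\ell}$ of measure $m/[d+1]$. The special part of $F_P$ can meet $M_{Y,\ell}$ only if $P\le\ell$. Below, $\ell$ runs over the lines of $U$ that meet $W$.

Fix a point $P\notin W$ of $U$. By Lemma \ref{quotient}, the special part of $F_P$ projects to an independent set $F'_P$ of chambers of $V/P$. This space has rank $2d$ and $U/P$ has rank $d+1$, so the previous section applies to them. For $\ell$ on $P$, let $M'_\ell$ be the set of chambers of $V/P$ whose member of rank $d$ meets $U/P$ exactly in the point $\ell/P$. Let $\rho(P,\ell)$ be the density of $F'_P$ in $M'_\ell$. At most $q+\delta$ of our lines pass through $P$, so Lemma \ref{meetM}(b) gives
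\begin{align}\label{rhosum}
\sum_{\ell\text{ on }P}\rho(P,\ell)\le\max\left\{1,\tfrac9{10}+(q+\delta)q^{1-d}\right\}\le1+\delta q^{1-d}.
\end{align}

Let $Y\in W$ lie on $\ell$. Projection from $P$ maps $M_{Y,\ell}$ onto $M'_\ell$. All fibres have the same size, since a preimage is given by a complement of $P$ in $c_{d+1}$ that contains $Y$. So the special part of $F_P$ has density at most $\rho(P,\ell)$ in $M_{Y,\ell}$.

Consequently $\Sigma$ has density at most $\rho_\ell:=\min\{1,\sum_P\rho(P,\ell)\}$ in $M_{Y,\ell}$, where $P$ runs over the points of $\ell$ outside $W$. By \eqref{rhosum},
\begin{align*}
\sum_\ell|\ell\cap W|\rho_\ell&\le\sum_\ell(|\ell\cap W|-1)+\sum_\ell\rho_\ell\\
&\le\binom{|W|}2+(\theta-|W|)(1+\delta q^{1-d}).
\end{align*}
We multiply by $m/[d+1]$ and use $\theta-|W|\le q[d+1]$ and $[d+1]\ge q^d$.
\end{proof}

\begin{Lemma}\label{final}
We have $\delta=0$.
\end{Lemma}
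\begin{proof}
Assume $\delta\ge1$. The set $M_W$ has measure $(q+\delta)m$. By \eqref{foreign} it is covered by the $\delta$ classes that own no point, together with $I$ and $\Sigma$. Lemmas \ref{meetM}(a), \ref{Wsmall}, \ref{Ismall} and \ref{Sigmasmall} yield
\begin{align*}
q+\delta\le\delta\left(\tfrac9{10}+2^{-8}\right)+16\eta\delta+q+\delta q^{2-d}+\binom{q+\delta}2q^{-d}.
\end{align*}
By Lemma \ref{Wsmall} we have $\binom{q+\delta}2\le q^2+\delta^2\le\delta(q^2+2^{-8}q^d)$. Subtracting $q$ and dividing by $\delta$, we arrive at $\frac1{10}\le2^{-7}+16\eta+2/Q$, which is false.
\end{proof}

This establishes Theorem \ref{partition}.

\begin{proof}[Proof of Theorem \ref{main1}]
Let $C_1,\dots,C_N$ be independent sets of $q\Gamma_{2d+1,J}$, possibly empty, that cover all vertices. Let $\widehat C_i$ be their lifts, and apply Theorem \ref{partition} to the sets $F_i:=\widehat C_i\setminus\bigcup_{j<i}\widehat C_j$. A duality replaces $J$ by $\{n-j\mid j\in J\}$ and does not affect the hypotheses. So we may assume that the sets $F_i$, and hence the sets $\widehat C_i$, own distinct points $P_i$ of a subspace $U$ of rank $d+2$.

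In particular no $C_i$ is empty, so $\chi\ge N$. Example \ref{excover} gives equality. By Lemma \ref{tradeoff}(a) we have $\mu(\widehat C_i\setminus\Omega_d(P_i))\le\eta u$, whereas $\mu(\widehat C_i)\ge\frac78m\ge\frac7{32}u$. This proves (a).

For (b) we show that $P_i$ lies in the member of rank $d+1$ of every flag of $C_i$. Then no flag of $C_i$ is adjacent to a flag of the point-pencil of $P_i$, so a maximal $C_i$ contains this point-pencil.

For $q\ge4d+2$ this is Lemma \ref{tradeoff}(b). Let $J=\{d,d+1\}$, and assume that $C_i$ contains a flag $\{A,B\}$ with $A<B$ and $P_i\not\le B$. By Lemma \ref{private}(b), more than a quarter of the chambers of $M_{P_i}$ satisfy $c_d\cap B=0$. Given such a $c_d$, at least half of the choices for $c_{d+1}$ do not lie in the hyperplane $c_d+A$, and these satisfy $c_{d+1}\cap A=0$. For these chambers $\{c_d,c_{d+1}\}$ is adjacent to $\{A,B\}$. So more than $\frac18$ of $M_{P_i}$ lies outside $\widehat C_i$, although $\widehat C_i$ owns $P_i$. This contradiction proves (b).
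\end{proof}

\end{document}
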